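\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cX{\mathcal X}
\def\fS{\mathfrak S}
\def\fT{\mathfrak T}
\def\ba{\mathbf a}
\def\e{\mathbf e}
\def\En{\mathsf E^+}
\def\Es{\mathsf E^+_\star}
\def\Ts{\mathsf T_s}
\def\fl#1{\lfloor#1\rfloor}
\def\rf#1{\lceil#1\rceil}
\def\dist#1{\langle#1\rangle}

\begin{document}

\title[Additive energy, the large sieve and primes in progressions]
{Additive energy, optimal large sieve inequalities and primes in
progressions to sparse moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

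\begin{abstract}
We sharpen the large sieve inequality of R.~C.~Baker, M.~Munsch and
I.~E.~Shparlinski (2022), which involves the additive energies of the moduli,
and show that the new bound is optimal throughout the range of the parameters.
We also find the optimal bound for convex sets of moduli. We then prove a
stronger inequality for coefficients which are convolutions with a smooth
factor. It yields a Bombieri--Vinogradov theorem whose level is governed by the
additive energy of the moduli. For the Piatetski-Shapiro moduli $\fl{j^\alpha}$
we reach the level $1/2$ for every $1<\alpha\le2$ and the level
$2\alpha/(5\alpha-2)$ for $\alpha>2$. For cubic polynomial moduli we reach the
level $6/13$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General set-up}
Large sieve inequalities with sparse sets of moduli are the main tool in the
study of primes in progressions to such moduli, see~\cite{BZ2,Bak1,Bak2,Bak3}.
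Here we ask how much can be deduced, for both problems, from the additive energy
of the moduli.

For a complex sequence $\ba=\{a_n\}$ supported on $N$ consecutive integers, put
$$
S(\xi)=\sum_n a_n\e(n\xi),\qquad \|\ba\|^2=\sum_n|a_n|^2,
$$
where $\e(z)=\exp(2\pi iz)$. If the points $\xi_k$ have mutual distances at
least $\delta$ modulo $1$, then by Montgomery and Vaughan~\cite{MV},
\begin{equation}\label{eq:LS}
\sum_k|S(\xi_k)|^2\le(N+\delta^{-1})\|\ba\|^2 .
\end{equation}

Throughout, $\cM\subseteq[1,R]$ is a set of $Q$ integers, and $\Delta(\cM,N)$ is
the least number such that, for all $\ba$ as above,
\begin{equation}\label{eq:Delta}
\sum_{m\in\cM}\ \sum_{\substack{0\le a<m\\ \gcd(a,m)=1}}|S(a/m)|^2
\le\Delta(\cM,N)\|\ba\|^2 .
\end{equation}
The range of interest is
\begin{equation}\label{eq:range}
R\le N\le R^2,
\end{equation}
in which~\eqref{eq:LS} gives
\begin{equation}\label{eq:triv}
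\Delta(\cM,N)\le2\min\{NQ,R^2\}.
\end{equation}

For $h\in\Z$, let $\En_h(\cM)$ count the solutions to $m_1+m_2-m_3-m_4=h$ in
$\cM$. The \emph{additive energy} and the \emph{asymmetric additive energy} are
$$
\En(\cM)=\En_0(\cM)\qquad\text{and}\qquad\Es(\cM)=\max_{h\ne0}\En_h(\cM).
$$
For $Q\ge2$ we have
\begin{equation}\label{eq:Erange}
\max\{Q,\ Q^4/(8R)\}\le\Es(\cM)\le\En(\cM)\le Q^3.
\end{equation}
The two lower bounds come from the solutions with $m_2=m_4$ and from averaging
over $h\ne0$.

\subsection{Previous results}
Let $\cM$ consist of the first $Q$ terms of a sequence $m_j=j^{\alpha+o(1)}$.
For $Q^\alpha\le N\le Q^{2\alpha}$, Baker, Munsch and
Shparlinski~\cite[Theorem~1.1]{BMS} have proved that
\begin{equation}\label{eq:BMS}
\Delta(\cM,N)\le\left(N\En(\cM)^{1/4}
+N^{3/4}Q^{\alpha/2}\Es(\cM)^{1/4}\right)Q^{o(1)}.
\end{equation}
If $\cM$ is \emph{convex}, that is, if its consecutive differences increase
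strictly, they deduce in~\cite[Corollary~1.2]{BMS} that
\begin{equation}\label{eq:BMSconv}
\Delta(\cM,N)\le N^{3/4}Q^{\alpha/2+8/13+o(1)}.
\end{equation}

Later work has concentrated on polynomial moduli. McGrath~\cite{McG} has
estimated their asymmetric energy. Baier and Lynch~\cite{BL} have related $k$th
power moduli to Waring's problem, and for these moduli their argument avoids the
first term of~\eqref{eq:BMS}. Baier, Corrigan, Lynch and Zhao~\cite{BCLZ} have
extended the bound $(Q^{k+1}+N+N^{1/2}Q^k)Q^{o(1)}$ of Baier and Zhao~\cite{BZ1}
to all polynomials of degree $k$. They also give lower bounds, which come from
many moduli lying in one residue class. We know of no improvement
of~\eqref{eq:BMS} for general sets.

\subsection{New results}
Our first bound needs no growth condition.

\begin{theorem}\label{thm:energy}
For $Q\ge2$ and $N$ satisfying~\eqref{eq:range}, we have
$$
\Delta(\cM,N)\ll\min\left\{NQ,\ R^2,\ N^{3/4}R^{1/2}\Es(\cM)^{1/4},\
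N^{1/2}R\left(\Es(\cM)/Q\right)^{1/2}\right\}
$$
with an absolute implied constant.
\end{theorem}

If $R$, $N$ and $\Es(\cM)$ have sizes $Q^\alpha$, $Q^\nu$ and $Q^\eta$, this
bound is $NQ^\tau$, where
\begin{equation}\label{eq:tau}
\tau=\min\left\{1,\ v,\ \frac{v+\eta}4,\ \frac{v+\eta-1}2\right\},
\qquad v=2\alpha-\nu .
\end{equation}
This exponent is optimal for all parameters allowed by~\eqref{eq:range}
and~\eqref{eq:Erange}, even for regularly growing moduli and even if the
symmetric energy is also taken into account.

\begin{theorem}\label{thm:sharp}
Fix $\alpha\ge1$, $\alpha\le\nu\le2\alpha$ and $\max\{1,4-\alpha\}\le\eta\le3$.
There are arbitrarily large sets $\cM=\{m_1<\dots<m_Q\}$, with
$m_j\asymp j^\alpha$ uniformly in $j$ and $Q$, such that
$$
\Es(\cM)\le Q^{\eta+o(1)},\qquad \En(\cM)\le2Q^2+Q^{\eta+o(1)},
$$
and $\Delta(\cM,N)\gg NQ^\tau$ for $N=\fl{Q^\nu}$, with $\tau$ given
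by~\eqref{eq:tau}.
\end{theorem}

The convex case also has an exact answer. Note that a convex set has $Q^2\ll R$.

\begin{theorem}\label{thm:convex}
If $\cM$ is convex and $N$ satisfies~\eqref{eq:range}, then
$$
\Delta(\cM,N)\ll\min\left\{NQ,\ R^2,\ (N^2R^2Q)^{1/3}\right\}.
$$
Conversely, for any positive integers with $Q^2\le R\le N\le R^2$, the reverse
inequality holds for some convex set of $O(Q)$ positive integers of size $O(R)$.
All implied constants are absolute.
\end{theorem}

By Theorem~\ref{thm:sharp}, any further gain from the energy must use
information about the coefficients. We obtain such a gain for the convolutions
which arise from identities for the von Mangoldt function. With a view to
imprimitive characters, we also admit fractions that are not reduced, and for
$D\ge1$ we put
$$
\fS_D(\ba,\cM)=\sum_{m\in\cM}\
\sum_{\substack{0\le a<m\\ m/\gcd(a,m)\ge D}}|S(a/m)|^2 .
$$

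\begin{theorem}\label{thm:conv}
Let $L$ and $Z$ be positive integers with $N=LZ\ge R$, and let
$$
a_n=\sum_{\substack{\ell z=n\\ \ell\le L}}\beta_\ell\gamma_z,
$$
where $|\beta_\ell|\le1$, $\gamma_z=0$ for $z>Z$, and
$\sum_{z\ge1}|\gamma_z-\gamma_{z+1}|\le1$. Then
$$
\fS_D(\ba,\cM)\le
\left(QR+\frac{QN}D+\frac N{Z^{1/2}}\bigl(R\,\En(\cM)\bigr)^{1/4}\right)
N^{1+o(1)}.
$$
\end{theorem}

\subsection{Comparison with previous results}
Put $V=R^2/N$, with $R=Q^\alpha$. The bound~\eqref{eq:BMS} is never below
$NQ^{1/2+o(1)}$. Theorem~\ref{thm:energy} removes its first term and improves
its second term when $V\Es(\cM)<Q^2$. For instance, if $\Es(\cM)=Q^{1+o(1)}$ and
$V=Q^{1/2}$, then~\eqref{eq:triv} and~\eqref{eq:BMS} give $NQ^{1/2+o(1)}$, while
the optimal bound is $NQ^{1/4+o(1)}$.

For convex sets, even the estimate $\En(\cM)\le Q^{2+o(1)}$ would only
turn~\eqref{eq:BMSconv} into $N(VQ^2)^{1/4}Q^{o(1)}$. Our bound $N(VQ)^{1/3}$ is
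smaller than this whenever $V<Q^2$, that is, whenever either of them is below
$NQ$. In particular, it improves~\cite[Corollary~1.3]{BMS} for $\alpha>2$, since
$\fl{j^\alpha}$ is then eventually convex. For polynomial moduli and arbitrary
coefficients we claim no improvement on~\cite{BCLZ,BL}.

If $\cM\subseteq[R/2,R]$, $D=R/2$ and~\eqref{eq:range} holds, then
Theorem~\ref{thm:conv} bounds the left-hand side of~\eqref{eq:Delta}, and its
middle term can be dropped. Its last term is smaller than
$N^{3/4}R^{1/2}\En(\cM)^{1/4}$ by the factor $(RZ^2/N)^{1/4}$. For example, when
$\En(\cM)\le Q^4R^{-1+o(1)}$ and $Z\ge(N/R)^2$, only the diagonal term $QR$
remains, whereas~\eqref{eq:BMS} gives $QR(N/R)^{3/4}$.

\subsection{Applications to primes in progressions with sparse moduli}
Let $\cL=\log x$ and
$$
E(x,q,a)=\sum_{\substack{n\le x\\ n\equiv a\ (\mathrm{mod}\ q)}}\Lambda(n)
-\frac x{\varphi(q)} .
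$$
For $\cM\subseteq[R/2,R]$, the analogue of the Bombieri--Vinogradov theorem is
\begin{equation}\label{eq:BV}
\sum_{q\in\cM}\max_{\gcd(a,q)=1}|E(x,q,a)|\ll\frac{Qx}{R\cL^A}.
\end{equation}
We say that a sequence of moduli has \emph{level} $\theta$ if its terms in
$[R/2,R]$, $R=x^\vartheta$, satisfy~\eqref{eq:BV} for all fixed
$0<\vartheta<\theta$ and $A>0$. The Generalised Riemann Hypothesis gives the
level $1/2$.

Baker has obtained the level $9/20$ for polynomial moduli~\cite{Bak1} and for
the moduli $\fl{j^\alpha}$~\cite{Bak2}, and the level $1/2$ for
squares~\cite{Bak3}. For $\fl{j^\alpha}$ with $1<\alpha<9/4$, a larger level is
given in~\cite[Theorem~1.6]{BMS}. It is always below $1/2$, equals $13/28$ for
$26/23\le\alpha\le2$, and falls to $9/20$ as $\alpha\to9/4$.

Let $\Ts(\cM)$ count the solutions to $m_1+\dots+m_s=m_{s+1}+\dots+m_{2s}$ in
$\cM$.

\begin{theorem}\label{thm:BV}
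Fix $\varepsilon,A,C>0$ and an integer $s\ge1$. If $\cM\subseteq[R/2,R]$
satisfies
\begin{equation}\label{eq:hyp1}
R^5\,\En(\cM)\le Q^4x^{2-\varepsilon}
\end{equation}
and
\begin{equation}\label{eq:hyp2}
\Ts(\cM)\le Q^{2s}R^{-1}\cL^C,
\end{equation}
then~\eqref{eq:BV} holds, with an implied constant depending only on
$\varepsilon$, $A$, $C$ and $s$.
\end{theorem}

The level is determined by~\eqref{eq:hyp1} alone. In~\eqref{eq:hyp2} the integer
$s$ may be as large as we please. This condition excludes, for example, sets
whose elements have a large common divisor.

\begin{cor}\label{cor:PS}
The Piatetski-Shapiro moduli $\fl{j^\alpha}$ have level
$$
\varPhi(\alpha)=\begin{cases}
1/2,&\text{for }1<\alpha\le2,\\
2\alpha/(5\alpha-2),&\text{for }\alpha>2.
\end{cases}
$$
The values of any $f\in\Z[X]$ of degree $k\ge2$ with positive leading
coefficient have level $\varPhi(k)$. Thus the level is $1/2$ for quadratic and
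$6/13$ for cubic polynomials.
\end{cor}

This improves~\cite[Theorem~1.6]{BMS} for every $\alpha$ in its range, where
$\varPhi(\alpha)>18/37$. It improves on $9/20$ for all $1<\alpha<18/5$. Taking
$a=1$, we see that for any $\vartheta<\varPhi(\alpha)$ there are infinitely many
primes $p$ such that $p-1$ has a divisor $\fl{j^\alpha}\ge p^\vartheta$. This
strengthens~\cite[Corollary~1.7]{BMS}.

\section{Preparations}

\subsection{Notation and conventions}
The symbols $O$, $\ll$, $\gg$ and $\asymp$ have their usual meaning, with
constants that may depend on the parameters declared to be fixed. An inequality
$U\le U'N^{o(1)}$ means that $U\ll_\delta U'N^\delta$ for each $\delta>0$. We use
the divisor bound without comment. The distance from $\xi$ to $\Z$ is
$\dist\xi$.

In this section $N\ge R$ is an integer, and
$$
V=R^2/N,\qquad I_i=[i/N,(i+1)/N)\quad(0\le i<N).
$$
For each $m\le R$, the interval $I_i$ contains at most one fraction $a/m$.

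\subsection{Distribution of Farey fractions}
We begin with the standard passage between the large sieve and counting.

\begin{lemma}\label{lem:count}
Let $\mathcal F$ be a finite family of points of $[0,1)$, with repetitions
allowed. Let $t_i$ be the number of them in $I_i$, and let $u_i$ be the largest
value of $|S|^2$ at those points, with $u_i=0$ if $t_i=0$. Then
$$
\sum_{\xi\in\mathcal F}|S(\xi)|^2\le\sum_it_iu_i
\qquad\text{and}\qquad\sum_iu_i\ll N\|\ba\|^2 .
$$
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, choose a maximising point in each
$I_i$ with $t_i>0$. These points split into three sets, each $1/N$-spaced modulo
$1$, and we apply~\eqref{eq:LS}.
\end{proof}

The next construction also underlies the lower bounds of~\cite{BCLZ}.

\begin{lemma}\label{lem:cluster}
If $\cM$ contains $t$ integers $m\equiv1\pmod d$ with $dm\ge N$, then
$\Delta(\cM,N)\gg Nt$. Here $N$ may be any positive integer.
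\end{lemma}

\begin{proof}
Take $a_n=\e(-n/d)$ for $0\le n\le N/8$ and $a_n=0$ otherwise. If $m=1+du$, then
$u/m$ is reduced and $|u/m-1/d|=1/(dm)\le1/N$. Hence
$\operatorname{Re}S(u/m)\gg N$, while $\|\ba\|^2\ll N$.
\end{proof}

For real $\xi$ and an integer $s\ge1$, define
$$
\cB_s(\xi)=\{h\in\Z:~|h|\le sR,\ \dist{h\xi}\le sR/N\}.
$$
Clearly $\cB_s(\xi)\pm\cB_{s'}(\xi)\subseteq\cB_{s+s'}(\xi)$. If $m\le R$ and
both $a/m$ and $\xi$ lie in $I_i$, then $m\in\cB_1(\xi)$.

\begin{lemma}\label{lem:Bohr}
If $I_i$ contains two distinct fractions with denominators at most $R$, then
$\#\cB_s(\xi)\asymp V$ for all $\xi\in I_i$ and each fixed $s\ge1$.
\end{lemma}

\begin{proof}
Call the fractions $a/m$ and $a'/m'$. They differ by at least $R^{-2}$, so
$V\ge1$. The parallelogram
$$
\{(h,b):~|h|\le sR,\ |h\xi-b|\le sR/N\}
$$
has area $4s^2V$ and contains the non-collinear points $(0,0)$, $(m,a)$ and
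$(m',a')$. By Pick's theorem for the convex hull of its integer points, there
are at most $8s^2V+2$ such points. This gives the upper bound.

Next, divide $[0,1)$ into $\rf{N/R}$ equal intervals. One of them contains the
fractional part of $h\xi$ for at least $V/2$ integers $h\in[0,R]$. The
differences of these integers lie in $\cB_1(\xi)$, which gives the lower bound.
\end{proof}

\subsection{Additive energy of dilates}
Put $W(\xi)=\sum_{m\in\cM}\e(m\xi)$, so that $\|W\|_4^4=\En(\cM)$, with norms
taken on $[0,1]$. The following lemma saves a factor $K$ over the triangle
inequality. Its $L^2$ input is the familiar bound for sums of dilated functions,
which Aistleitner, Larcher and Lewko~\cite{ALL} have used together with additive
energy in the study of pair correlations.

\begin{lemma}\label{lem:dilate}
If $|c_k|\le1$ for $1\le k\le K$, then
$$
\int_0^1\biggl|\sum_{k=1}^Kc_kW(k\xi)\biggr|^4d\xi\le K^3\En(\cM)(KR)^{o(1)}.
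$$
\end{lemma}

\begin{proof}
We may assume that $R$ is an integer. Let $\Phi_n$ be the Fej\'er kernel, with
Fourier coefficients $\max\{0,1-|h|/n\}$, and put $P=2\Phi_{2R}-\Phi_R-1$. Then
$\|P\|_1\le4$ and $0\le\widehat P\le1$. Moreover, $\widehat P(h)=1$ for
$0<|h|\le R$, and $\widehat P(h)=0$ for $h=0$ and for $|h|\ge2R$. Consider the
linear operator
$$
(\mathcal Dg)(\xi)=\sum_{k=1}^Kc_k(P*g)(k\xi).
$$
We have $\|\mathcal Dg\|_\infty\le4K\|g\|_\infty$. By Parseval's identity and
the Cauchy inequality,
$$
\|\mathcal Dg\|_2^2=\sum_{0<|n|\le2KR}
\biggl|\sum_{\substack{kh=n\\ 1\le k\le K}}c_k\widehat P(h)\widehat g(h)\biggr|^2
\le K\|g\|_2^2(KR)^{o(1)}.
$$
The Riesz--Thorin theorem now gives
$\|\mathcal Dg\|_4\le K^{3/4}\|g\|_4(KR)^{o(1)}$. Take $g=W$ and note that
$P*W=W$.
\end{proof}

We deduce a large sieve inequality for the fractions at which $S$ is not too
large. Instead of the largest cluster of fractions, it uses the fourth moment of
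the sizes of all clusters.

\begin{lemma}\label{lem:flat}
For any $U>0$,
$$
\sum_{m\in\cM}\ \sum_{\substack{0\le a<m\\ |S(a/m)|\le U}}|S(a/m)|^2
\ll QR\|\ba\|^2+U^{1/2}\|\ba\|^{3/2}N^{3/4+o(1)}\bigl(R\,\En(\cM)\bigr)^{1/4}.
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} to the fractions in this sum, so that $u_i\le U^2$.
Let $K=\rf{N/(6R)}$ and
$$
\phi(y)=\biggl|\frac1K\sum_{k=0}^{K-1}\e(ky)\biggr|^2,\qquad
F(\xi)=\sum_{k=1}^{K}(1-k/K)W(k\xi).
$$
If $\dist y\le R/N$, then $\phi(y)\ge1/4$. So for every $\xi\in I_i$,
$$
t_i\le4\sum_{m\in\cM}\phi(m\xi)=\frac4K\bigl(Q+2\operatorname{Re}F(\xi)\bigr).
$$
Thus $t_i\ll(Q+f_i)/K$, where $f_i=\inf_{I_i}|F|$. By Lemma~\ref{lem:dilate},
$$
\sum_if_i^4\le N\|F\|_4^4\le K^3\En(\cM)N^{1+o(1)}.
$$
H\"older's inequality gives
\begin{align*}
\sum_it_iu_i&\ll\frac QK\sum_iu_i
+\frac{U^{1/2}}K\biggl(\sum_iu_i\biggr)^{3/4}\biggl(\sum_if_i^4\biggr)^{1/4}\\
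&\ll\frac{QN}K\|\ba\|^2
+U^{1/2}\|\ba\|^{3/2}N^{1+o(1)}\bigl(\En(\cM)/K\bigr)^{1/4}.
\end{align*}
Since $K\asymp N/R$, the result follows.
\end{proof}

\section{Proofs of large sieve bounds}

\subsection{Proof of Theorem~\ref{thm:energy}}\label{sec:energy}
The counting here is a variant of that in~\cite{BCLZ,BL,BMS}. Fix $i$ and
$\xi\in I_i$. Let $\cA$ be the set of $m\in\cM$ for which some reduced fraction
$a/m$ lies in $I_i$, and let $t=\#\cA$. By~\eqref{eq:triv} and
Lemma~\ref{lem:count}, it suffices to show that
\begin{equation}\label{eq:t}
t^4\ll V\Es(\cM)\qquad\text{and}\qquad Qt^2\ll V\Es(\cM).
\end{equation}
For $t\le1$ this follows from $V\ge1$ and~\eqref{eq:Erange}. If $t\ge2$, then
Lemma~\ref{lem:Bohr} applies, and $\cA\subseteq\cB_1(\xi)$.

For at least $t^4-t^3\ge t^4/2$ quadruples in $\cA^4$, the number
$m_1+m_2-m_3-m_4$ is a nonzero element of $\cB_4(\xi)$. This gives the first
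bound in~\eqref{eq:t}. The same is true of the $Qt(t-1)$ quadruples with
distinct $m_1,m_3\in\cA$ and $m_2=m_4\in\cM$. This gives the second. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $X$ be a large integer. With $v$ and $\tau$ as in~\eqref{eq:tau}, put
$$
V_0=\rf{X^v},\qquad d=\rf{X^{\alpha-v}},\qquad T=\fl{X^\tau},
$$
so that $1\le T\le\min\{X,V_0\}$. Take $T$ disjoint subsets of
$\{1+du:~V_0<u\le2V_0\}$, each with $\fl{V_0/T}$ elements. Independently and
uniformly, choose one integer from each of these subsets and one from each
interval $[j^\alpha,(j+1)^\alpha)$, $1\le j\le X$. Let $\cM$ be the set of chosen
integers.

The $T$ integers of the first kind lie in $(X^\alpha,9X^\alpha]$. Hence
$X\le Q\le2X$ and $m_j\asymp j^\alpha$. These $T$ integers also satisfy
$dm\ge X^\nu$, so by Lemma~\ref{lem:cluster},
$$
\Delta(\cM,N)\ge\Delta(\cM,\fl{X^\nu})\gg NQ^\tau .
$$
It remains to bound the energies.

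Let $p(n)$ be the expected number of choices equal to $n$. Distinct elements of
$\cM$ come from distinct choices, so for every finite set $\mathcal U$,
\begin{equation}\label{eq:prob}
\mathbb P(\mathcal U\subseteq\cM)\le\prod_{n\in\mathcal U}p(n).
\end{equation}
For $1\le k\le4$, $c_1,\dots,c_k\in\{\pm1,\pm2\}$ and $h\in\Z$, we claim that
\begin{equation}\label{eq:Gk}
\sum_{c_1n_1+\dots+c_kn_k=h}p(n_1)\cdots p(n_k)\ll G_k,
\qquad G_k=\left(1+X^{k-\alpha}+\frac{T^k}{V_0}\right)\log^4X .
\end{equation}
Indeed, $p$ is a sum of $O(\log X)$ functions. The choices of the first kind
give a function of total mass $\mu=T$ and maximum $O(\mu/V_0)$. Each dyadic
range $\mu\le j<2\mu$ gives a function of mass at most $\mu$ and maximum
$O(\mu^{1-\alpha})$. Assign one of these functions to each variable, and solve
the equation for a variable with the largest $\mu$. The contribution is
$O(T^k/V_0)$ or $O(\mu^{k-\alpha})$ with $1\le\mu\le X$. This
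proves~\eqref{eq:Gk}.

Let $Y$ count the solutions to $c_1n_1+\dots+c_kn_k=h$ in pairwise distinct
elements of $\cM$. For a fixed integer $\ell\ge1$, expand $\mathbb E\,Y^\ell$ as
a sum over $\ell$ solutions, apply~\eqref{eq:prob}, and sum over the last
solution first. There are $O_\ell(1)$ ways to specify which of its coordinates
occur in the other solutions, together with their values. The remaining
coordinates, if any, satisfy an equation of the same type and contribute
$O(G_k)$ by~\eqref{eq:Gk}. By induction, $\mathbb E\,Y^\ell\ll_\ell G_k^\ell$.

Only $O(X^\alpha)$ values of $h$ are relevant, and $\ell$ is arbitrary. By
Markov's inequality, we can therefore choose $\cM$ so that $Y\le G_kX^{o(1)}$ for
all these equations at once.

The solutions to $n_1+n_2-n_3-n_4=h$ in $\cM$ with
$\{n_1,n_2\}\cap\{n_3,n_4\}=\emptyset$ now number at most $G_4X^{o(1)}$. The other
solutions number at most $2Q^2$ if $h=0$, and at most $QG_2X^{o(1)}$ if $h\ne0$.
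Finally, by the choice of $\tau$,
$$
QG_2+G_4\ll\left(X+X^{4-\alpha}+\frac{XT^2}{V_0}+\frac{T^4}{V_0}\right)\log^4X
\ll X^\eta\log^4X ,
$$
which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:convex}}
For the upper bound we use incidences, in the manner of Elekes, Nathanson and
Ruzsa~\cite{ENR}. We need the Szemer\'edi--Trotter theorem in the following
form, see~\cite{Sz}. If any two of $O(n)$ simple plane arcs have at most one
common point, then these arcs have $O(n^{4/3})$ incidences with any $O(n)$
points.

Let $\cA$, $t$ and $\xi$ be as in Section~\ref{sec:energy}, with $t\ge2$. The
points $(j,m_j)$ lie on the graph $\Gamma$ of a continuous strictly convex
function. Two distinct translates of $\Gamma$ meet at most once. Each of the
arcs
$$
\Gamma+(u,h),\qquad u\in\{1,\dots,Q\},\ h\in\cB_1(\xi),
$$
contains at least $t$ points of $\{1,\dots,2Q\}\times\cB_2(\xi)$. By
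Lemma~\ref{lem:Bohr} we get $tQV\ll(QV)^{4/3}$, that is, $t\ll(QV)^{1/3}$. The
upper bound follows from Lemma~\ref{lem:count} and~\eqref{eq:triv}.

For the converse we adapt the polygon of Jarn\'{\i}k~\cite{Ja}. Put
$$
T=\min\{Q,V,(QV)^{1/3}\},\quad U=V/T,\quad L=\max\{1,T^2/V\},\quad d=\rf{3R/V}.
$$
Then $U\ge1$, $UL\ge T$, $TL\le Q$ and $L^3\le\max\{1,Q^2/V\}\le d/3$. There are
$\gg UL$ reduced fractions $u/\ell$ with $1\le u\le U$ and $1\le\ell\le L$. Choose
$t\asymp T$ of them, say $u_1/\ell_1<\dots<u_t/\ell_t$. The numbers $du_i/\ell_i$
are at least $3L$ and differ from each other by at least $d/L^2\ge3L$.

Write $du_i$ as a sum of $\ell_i$ distinct integers within $L$ of $du_i/\ell_i$.
To do so, take $\ell_i$ consecutive integers with sum in $(du_i-\ell_i,du_i]$ and
add $1$ to the appropriate number of the largest ones. Listed for $i=1,\dots,t$
in turn, all these summands form a strictly increasing sequence of positive
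integers.

Use them as the consecutive differences of a set $\cM$ with least element
$1+d\rf V$. This set is convex and has $O(TL)=O(Q)$ elements, all of size
$O(dV)=O(R)$. At least $t$ of its elements satisfy $m\equiv1\pmod d$, and
$dm\ge d^2V\ge N$. Lemma~\ref{lem:cluster} gives $\Delta(\cM,N)\gg NT$. \qed

\subsection{Proof of Theorem~\ref{thm:conv}}
By partial summation in $z$,
$$
|S(\xi)|\le\sum_{\ell\le L}\min\{Z,\dist{\ell\xi}^{-1}\}.
$$
We estimate this sum in the classical way. By Dirichlet's theorem there are
coprime $b$ and $d$ with $1\le d\le2L$ and $|d\xi-b|\le1/(2L)$. If $d\nmid\ell$,
then $\dist{\ell\xi}\ge\frac12\dist{\ell b/d}$, so these $\ell$ contribute
$O(L\log2L)$. If $\ell=jd$, then $\dist{\ell\xi}=j\dist{d\xi}$. Hence, with an
absolute constant $c$,
\begin{equation}\label{eq:typeI}
|S(\xi)|\le c\bigl(L+G(\xi)\bigr)\log2N,\qquad
G(\xi)=\max_{d\le2L}\min\{N/d,\dist{d\xi}^{-1}\}.
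\end{equation}

Put $U=2cL\log2N$. Since $\|\ba\|^2\le N^{1+o(1)}$, Lemma~\ref{lem:flat} shows
that the fractions with $|S(a/m)|\le U$ contribute at most
\begin{equation}\label{eq:minor}
\left(QR+(NL)^{1/2}\bigl(R\,\En(\cM)\bigr)^{1/4}\right)N^{1+o(1)}.
\end{equation}

At the other fractions, \eqref{eq:typeI} gives $|S|\ll G\log2N$, and we treat
each modulus separately. Let $r\le R$. If $r\nmid d$, then $\dist{da/r}\ne0$ for
all $a$ coprime to $r$, and the sum of $\dist{da/r}^{-1}$ over these $a$ modulo
$r$ is $O(r\log2r)$. Therefore
$$
\sum_{\substack{0\le a<r\\ \gcd(a,r)=1}}G(a/r)^2
\ll\sum_{\substack{d\le2L\\ r\mid d}}\frac{rN^2}{d^2}
+\sum_{d\le2L}\frac Nd\,r\log2r
\ll\frac{N^2}r+Nr\log^22N .
$$
Summing over $r\mid m$ with $r\ge D$ and over $m\in\cM$, we see that these
fractions contribute at most $(QN/D+QR)N^{1+o(1)}$. Together
with~\eqref{eq:minor} and $(NL)^{1/2}=N/Z^{1/2}$, this proves the theorem. \qed

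\section{Some large sieve estimates for multiplicative characters}

Let $\cX_D$ be the set of pairs $(q,\chi)$, where $q\in\cM$ and $\chi$ is a
primitive character whose conductor $r$ satisfies $r\mid q$ and $D<r\le2D$. For
$\ba$ supported on $[1,N]$, put
$$
\fT_D(\ba)=\sum_{(q,\chi)\in\cX_D}\biggl|\sum_{n\le N}a_n\chi(n)\biggr|^2 .
$$
Orthogonality of the characters to each modulus $r$ gives
\begin{equation}\label{eq:T1}
\fT_D(\ba)\le Q(D+N)R^{o(1)}\|\ba\|^2 .
\end{equation}
By the usual argument with Gauss sums~\cite[Chapter~27]{Dav}, the sum of
$|\sum_na_n\chi(n)|^2$ over primitive $\chi$ modulo $r$ is at most the sum of
$|S(a/r)|^2$ over reduced residues $a$ modulo $r$. Hence
\begin{equation}\label{eq:T2}
\fT_D(\ba)\le\fS_D(\ba,\cM).
\end{equation}

Let $\rho(r)$ be the number of multiples of $r$ in $\cM$. The next lemma is the
only place where~\eqref{eq:hyp2} is used.

\begin{lemma}\label{lem:weak}
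Assume~\eqref{eq:hyp2}. Then
\begin{equation}\label{eq:rho}
\rho(r)\ll Qr^{-1/(2s)}\cL^C,
\end{equation}
and for $N\ge R$ we have
\begin{equation}\label{eq:T3}
\fT_D(\ba)\ll QN\left(R/N+1/D\right)^{1/(2s)}\cL^C\|\ba\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\cA\subseteq\cM$, let $s\cA$ be the set of sums of $s$ elements of $\cA$. By
the Cauchy inequality,
\begin{equation}\label{eq:sumset}
(\#\cA)^{2s}\le\Ts(\cM)\,\#(s\cA).
\end{equation}
If $\cA$ consists of multiples of $r$, then $\#(s\cA)\le sR/r$. This
proves~\eqref{eq:rho}.

Now let $\cA$ be the set of $m\in\cM$ for which some fraction $a/m$ counted in
$\fS_D(\ba,\cM)$ lies in a given $I_i$. If all these fractions are equal, then
their reduced denominator $r\ge D$ divides every element of $\cA$, so
$\#(s\cA)\ll R/D$. Otherwise Lemma~\ref{lem:Bohr} gives $\#(s\cA)\ll R^2/N$. The
bound~\eqref{eq:T3} follows from~\eqref{eq:sumset}, Lemma~\ref{lem:count}
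and~\eqref{eq:T2}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:BV} and Corollary~\ref{cor:PS}}

\subsection{Preliminaries}
We may assume that $\varepsilon\le1$ and that $x$ is large. Put
$\delta=\varepsilon/20$. Since $\En(\cM)\ge Q^4/(2R)$, the
condition~\eqref{eq:hyp1} implies
\begin{equation}\label{eq:R}
R\ll x^{1/2-5\delta}.
\end{equation}

Let $Y=\cL^{A+2}$. Choose a smooth nonincreasing function $w$, equal to $1$ on
$[0,1-1/Y]$ and to $0$ on $[1,\infty)$, with $w'''\ll Y^3$. Put
$$
\psi_w(\chi)=\sum_n\Lambda(n)\chi(n)w(n/x).
$$
Inserting the weight $w(n/x)$ changes the sum in $E(x,q,a)$ by $O(x\cL/(RY))$.
We then detect the congruence with characters, replace each of them by the
primitive character inducing it, and apply the prime number theorem to the
trivial one. For $q\in\cM$ this gives
$$
\max_{\gcd(a,q)=1}|E(x,q,a)|\ll\frac{\cL}R\sum_{\substack{r\mid q\\ r>1}}\
\sideset{}{^*}\sum_{\chi\bmod r}|\psi_w(\chi)|+\frac x{R\cL^A},
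$$
where the star indicates primitive characters. So it suffices to prove, for
$1\le D\le R$, that
\begin{equation}\label{eq:goal}
\sum_{(q,\chi)\in\cX_D}|\psi_w(\chi)|\ll Qx\cL^{-A-2}.
\end{equation}

\subsection{Small conductors}
Write $\psi(y,\chi)=\sum_{n\le y}\Lambda(n)\chi(n)$. By partial summation,
$|\psi_w(\chi)|\le\max_{y\le x}|\psi(y,\chi)|$. Let $B=2s(A+C+6)$. For
$D\le\cL^B$, the bound~\eqref{eq:goal} follows from the Siegel--Walfisz theorem.

For $\cL^B<D\le x^{1/6}$ we use Vaughan's mean value
theorem~\cite[Chapter~28]{Dav},
$$
\sum_{r\le2D}\ \sideset{}{^*}\sum_{\chi\bmod r}\max_{y\le x}|\psi(y,\chi)|
\ll\left(x+x^{5/6}D+x^{1/2}D^2\right)\cL^4\ll x\cL^4 .
$$
By~\eqref{eq:rho}, the sum in~\eqref{eq:goal} is then
$O(Qx\cL^{C+4}D^{-1/(2s)})$, as required.

From now on $x^{1/6}<D\le R$, and we save a power of $x$ in~\eqref{eq:goal}.

\subsection{Application of Heath-Brown's identity}
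Fix an integer $J>1/\delta$. For $n\le x$, Heath-Brown's identity~\cite{HB}
states that
$$
\Lambda(n)=\sum_{j=1}^J(-1)^{j-1}\binom Jj
\sum_{\substack{n_1\cdots n_{2j}=n\\ n_1,\dots,n_j\le x^{1/J}}}
\mu(n_1)\cdots\mu(n_j)\log n_{2j}.
$$
We insert this in $\psi_w(\chi)$ and restrict each variable to a range
$N_i/2<n_i\le N_i$ with $N_i\in\{1,2,4,\dots\}$. There are $O(\cL^{2J})$ nonempty
sums, and $N_1\cdots N_{2j}\ll x$ in each of them.

We separate the variables by Mellin inversion of $w$ on the line
$\operatorname{Re}u=1/\cL$. Three integrations by parts show that the Mellin
transform satisfies $\widetilde w(u)\ll Y^2|u|^{-1}(1+|u|)^{-2}$. So the integral
of $(1+|u|)|x^u\widetilde w(u)|$ over this line is $O(Y^2\cL)$. It is therefore
enough to prove that
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{(q,\chi)\in\cX_D}\ \prod_{i=1}^{2j}
\biggl|\sum_{N_i/2<n\le N_i}c_i(n)\chi(n)n^{-u}\biggr|
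\le(1+|u|)\,Qx^{1-\delta/(4s)+o(1)}.
\end{equation}
Here $c_i(n)\ll\cL$, and $c_i(n)$ is identically $1$ or $\log n$ whenever
$N_i\ge x^\delta$.

Split the indices into two groups, the products of the $N_i$ over the groups
being $N\ge H$, in such a way that $N$ is as small as possible. Then $NH\ll x$.
Suppose that $N>1$. Let $Z>1$ be one of the $N_i$ of the first group, and put
$L=N/Z$. Moving $Z$ to the second group gives the products $L<N$ and $HZ$, so
minimality forces $HZ\ge N$. Thus
\begin{equation}\label{eq:split}
Z\ge N/H,\qquad L\le H,\qquad N/Z^{1/2}\le(NH)^{1/2}\ll x^{1/2}.
\end{equation}

Multiplying out the sums in the two groups, we obtain sequences $\ba$ and
$\mathbf b$, supported on $[1,N]$ and $[1,H]$, with terms of size at most
$x^{o(1)}$. By the Cauchy inequality and~\eqref{eq:T1},
\begin{equation}\label{eq:CS}
\Sigma^2\le\fT_D(\ba)\fT_D(\mathbf b)\le QH(D+H)\,\fT_D(\ba)\,x^{o(1)}.
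\end{equation}

\subsection{Conclusion of the proof of Theorem~\ref{thm:BV}}
We verify~\eqref{eq:Sigma} in four cases.

\medskip\noindent\textbf{Case 1.} $N\le Rx^\delta$.
By~\eqref{eq:CS}, \eqref{eq:T1} and~\eqref{eq:R},
$$
\Sigma^2\le Q^2(D+H)(D+N)x^{1+o(1)}\le Q^2x^{2-8\delta+o(1)}.
$$

\medskip\noindent\textbf{Case 2.} $N>Rx^\delta$ and $H\ge R$.
Now $D\le H$ and $R/N+1/D\ll x^{-\delta}$. By~\eqref{eq:CS} and~\eqref{eq:T3},
$$
\Sigma^2\le Q^2H^2N^2x^{-\delta/(2s)+o(1)}\le Q^2x^{2-\delta/(2s)+o(1)}.
$$

\medskip
In the remaining cases $N>Rx^\delta$ and $H<R$, so $Z>x^\delta$
by~\eqref{eq:split}. The coefficients $\gamma_z$ of the factor of length $Z$ are
then $z^{-u}$ or $z^{-u}\log z$ on $(Z/2,Z]$. Their total variation is
$O((1+|u|)\cL)$.

\medskip\noindent\textbf{Case 3.} $N>Rx^\delta$ and $H\le x^\delta$.
Each $\chi$ is nonprincipal with period at most $R$, so
$\sum_z\gamma_z\chi(z)\ll(1+|u|)R\cL$. We bound the other factors trivially.
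Since $\#\cX_D\le QR$ and $L\le H$, we obtain
$$
\Sigma\le(1+|u|)\,QR^2H^2x^{o(1)}\le(1+|u|)\,Qx^{1-8\delta+o(1)}.
$$

\medskip\noindent\textbf{Case 4.} $N>Rx^\delta$ and $x^\delta<H<R$.
After division by $(1+|u|)x^{o(1)}$, the sequence $\ba$ satisfies the conditions
of Theorem~\ref{thm:conv}. By~\eqref{eq:T2}, \eqref{eq:split} and~\eqref{eq:CS},
$$
\Sigma^2\le(1+|u|)^2Q(D+H)
\left(QR+\frac{QN}D+x^{1/2}\bigl(R\,\En(\cM)\bigr)^{1/4}\right)x^{1+o(1)}.
$$
We have $D+H\le2R$ and $N\ll x/H<x^{1-\delta}$. Using~\eqref{eq:R}
and~\eqref{eq:hyp1}, we find that
\begin{align*}
(D+H)QR&\ll Qx^{1-10\delta},\\
(D+H)QN/D&\ll Q\bigl(x^{1-\delta}+x^{5/6}\bigr),\\
(D+H)x^{1/2}\bigl(R\,\En(\cM)\bigr)^{1/4}
&\ll x^{1/2}\bigl(R^5\En(\cM)\bigr)^{1/4}\le Qx^{1-5\delta}.
\end{align*}
Hence $\Sigma^2\le(1+|u|)^2Q^2x^{2-\delta+o(1)}$.

\medskip
This proves~\eqref{eq:Sigma}, and with it Theorem~\ref{thm:BV}. \qed

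\subsection{Proof of Corollary~\ref{cor:PS}}
Let $\cM$ be the set of terms of the sequence in $[R/2,R]$, and write $\alpha=k$
in the polynomial case. Then $Q\asymp R^{1/\alpha}$. It suffices to
verify~\eqref{eq:hyp2} for some $s$ and $C$, together with
\begin{equation}\label{eq:EPS}
\En(\cM)\le\left(Q^2+Q^4/R\right)Q^{o(1)}.
\end{equation}
Indeed, \eqref{eq:hyp1} then holds for $R=x^\vartheta$ and some $\varepsilon>0$
as soon as $\vartheta(5-\min\{1,2/\alpha\})<2$, that is,
$\vartheta<\varPhi(\alpha)$.

For polynomials, Hua's inequality~\cite[Theorem~4]{Hua} states that
$$
\int_0^1\biggl|\sum_{j\le P}\e(\xi f(j))\biggr|^{2^i}d\xi
\ll P^{2^i-i}(\log P)^{O(1)},\qquad1\le i\le k.
$$
The cases $i=2$ and $i=k$ give~\eqref{eq:EPS} and~\eqref{eq:hyp2}. This also
covers $\fl{j^\alpha}$ with integer $\alpha$.

Now let $\alpha>1$ be nonintegral. The relevant $j$ form an interval
$\mathcal J\subseteq(P,2P]$ with $P\asymp Q$. By Robert and
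Sargos~\cite[Theorem~2]{RS}, the inequality
$|j_1^\alpha+j_2^\alpha-j_3^\alpha-j_4^\alpha|\le\lambda P^\alpha$ has at most
$(P^2+\lambda P^4)P^{o(1)}$ solutions in $(P,2P]$. With $\lambda=2P^{-\alpha}$ this
gives~\eqref{eq:EPS}, as noted in~\cite{BMS}.

Each solution counted by $\Ts(\cM)$ satisfies
$|j_1^\alpha+\dots+j_s^\alpha-j_{s+1}^\alpha-\dots-j_{2s}^\alpha|\le s$. Majorising
this condition by a Fej\'er kernel on the real line, we get
$$
\Ts(\cM)\ll\int_{-1}^1|g(\xi)|^{2s}d\xi,\qquad
g(\xi)=\sum_{j\in\mathcal J}\e(\xi j^\alpha).
$$
For each fixed $i\ge1$, the $i$th derivative of the phase has order
$|\xi|P^{\alpha-i}$. Van der Corput's estimate~\cite[Theorem~2.9]{GK} with
$k=\rf\alpha$ derivatives gives
$$
g(\xi)\ll P\bigl(|\xi|P^{\alpha-k}\bigr)^{1/(2^k-2)}+\frac P{1+|\xi|P^\alpha}.
$$
For $|\xi|\le1$ the first term is at most $P^{1-\kappa}$, where
$\kappa=(k-\alpha)/(2^k-2)>0$. Choosing $s$ with $2s\kappa\ge\alpha$, we obtain
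$\Ts(\cM)\ll P^{2s-\alpha}$, which implies~\eqref{eq:hyp2}. \qed

\section{Comments}

One expects the level $1/2$ for the moduli $\fl{j^\alpha}$ with every $\alpha>1$.
We have not proved this for any specified $\alpha>2$. A case in which our
argument stops is that of five factors of length $x^{1/5}$ in~\eqref{eq:Sigma},
with $R$ close to $x^{1/2}$. There $Z$ is close to $(N/R)^2$, so
Theorem~\ref{thm:conv} reduces to its diagonal term only if
$\En(\cM)\le Q^4R^{-1+o(1)}$. Since $\En(\cM)\ge Q^2$, this forces $\alpha\le2$.

On the other hand, the level $1/2$ holds for almost all $\alpha>1$, by a simple
averaging argument. Let $E^*(X,q)$ be the maximum of $|E(y,q,a)|$ over $y\le X$
and $\gcd(a,q)=1$. For powers of two $X$ and $R$ with $R\le X^{1/2-\varepsilon}$,
put
$$
\Psi_{X,R}(\alpha)=\sum_{\substack{j\ge2\\ R/2\le\fl{j^\alpha}\le2R}}
j^{-1}E^*(X,\fl{j^\alpha}).
$$
For $j\ge2$, the set of $\alpha>1$ with $\fl{j^\alpha}=q$ has measure $O(1/q)$ and
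is empty if $j>q$. So the classical Bombieri--Vinogradov theorem gives
$$
\int_1^\infty\Psi_{X,R}(\alpha)\,d\alpha\ll XR^{-1}(\log X)^{-A-3}.
$$
By the Borel--Cantelli lemma, almost every $\alpha$ satisfies
$\Psi_{X,R}(\alpha)\le XR^{-1}(\log X)^{-A}$ for all large $X$ and all such $R$.
Since $j\asymp R^{1/\alpha}$ in the sum, the claim follows on letting $A$ and
$1/\varepsilon$ run through the positive integers.

\begin{thebibliography}{99}

\bibitem{ALL} C. Aistleitner, G. Larcher and M. Lewko, `Additive energy and the
Hausdorff dimension of the exceptional set in metric pair correlation problems',
\emph{Israel J. Math.}, \textbf{222} (2017), 463--485.

\bibitem{BCLZ} S. Baier, C. C. Corrigan, S. B. Lynch and L. Zhao, `Lower and
upper bounds for the large sieve with polynomial moduli', \emph{Preprint}, 2026,
arXiv:2611.38704.

\bibitem{BL} S. Baier and S. B. Lynch, `Large sieve inequalities with power
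moduli and Waring's problem', arXiv:2303.07613.

\bibitem{BZ1} S. Baier and L. Zhao, `Large sieve inequality with characters for
powerful moduli', \emph{Int. J. Number Theory}, \textbf{1} (2005), 265--279.

\bibitem{BZ2} S. Baier and L. Zhao, `Bombieri--Vinogradov type theorems for
sparse sets of moduli', \emph{Acta Arith.}, \textbf{125} (2006), 187--201.

\bibitem{Bak1} R. C. Baker, `Primes in arithmetic progressions to spaced
moduli', \emph{Acta Arith.}, \textbf{153} (2012), 133--159.

\bibitem{Bak2} R. C. Baker, `Primes in arithmetic progressions to spaced
moduli.~II', \emph{Quart. J. Math.}, \textbf{65} (2014), 597--625.

\bibitem{Bak3} R. C. Baker, `Primes in arithmetic progressions to spaced
moduli.~III', \emph{Acta Arith.}, \textbf{179} (2017), 125--132.

\bibitem{BMS} R. C. Baker, M. Munsch and I. E. Shparlinski, `Additive energy and
a large sieve inequality for sparse sequences', \emph{Mathematika}, \textbf{68}
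(2022), 362--399.

\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed.,
Springer, New York, 2000.

\bibitem{ENR} G. Elekes, M. B. Nathanson and I. Z. Ruzsa, `Convexity and
sumsets', \emph{J. Number Theory}, \textbf{83} (2000), 194--201.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of
exponential sums}, Cambridge Univ. Press, Cambridge, 1991.

\bibitem{HB} D. R. Heath-Brown, `Prime numbers in short intervals and a
generalized Vaughan identity', \emph{Canad. J. Math.}, \textbf{34} (1982),
1365--1377.

\bibitem{Hua} L. K. Hua, \emph{Additive theory of prime numbers}, Amer. Math.
Soc., Providence, RI, 1965.

\bibitem{Ja} V. Jarn\'{\i}k, `\"Uber die Gitterpunkte auf konvexen Kurven',
\emph{Math. Z.}, \textbf{24} (1926), 500--518.

\bibitem{McG} O. McGrath, `On the asymmetric additive energy of polynomials',
\emph{Trans. Amer. Math. Soc.}, \textbf{377} (2024).

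\bibitem{MV} H. L. Montgomery and R. C. Vaughan, `The large sieve',
\emph{Mathematika}, \textbf{20} (1973), 119--134.

\bibitem{RS} O. Robert and P. Sargos, `Three-dimensional exponential sums with
monomials', \emph{J. Reine Angew. Math.}, \textbf{591} (2006), 1--20.

\bibitem{Sz} L. A. Sz\'ekely, `Crossing numbers and hard Erd\H{o}s problems in
discrete geometry', \emph{Combin. Probab. Comput.}, \textbf{6} (1997), 353--358.

\end{thebibliography}

\end{document}
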